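\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\Pres}{\mathsf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\av}{\mathrm{av}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title[Invading a chaotic resident against the average]{Invading a chaotic resident against the average:\\ Pit stops of unfit mutants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
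We study a stochastic individual-based model in which a resident community of size of order $K$ moves along a hyperbolic chaotic attractor and rarely produces mutants. By the usual criterion of adaptive dynamics, a mutant whose growth rate has a negative long-term average cannot invade. We show that it does invade, in a time polynomial in $K$, if and only if it is fit along at least one unstable periodic orbit of the resident. A single mutant then reaches a macroscopic size with probability $K^{-\theta+o(1)}$, where $\theta$ is the positive zero of a topological pressure. While the mutant rises, the resident follows the corresponding equilibrium state instead of its physical measure. The proof includes demographic noise and the feedback of the mutant on the resident.
\end{abstract}

\maketitle

\section{Introduction}

Whether a new variant can establish itself in a community is a basic question of evolutionary ecology. The standard answer \cite{MNG,RWM} is to follow the residents along their attractor, to average the growth rate that a rare mutant would have, and to look at the sign. If this \emph{invasion exponent} is negative, the resident is regarded as safe. Two features of biological communities cast doubt on this conclusion.

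First, the interactions between species can produce chaos. A chaotic attractor contains infinitely many unstable periodic orbits, and a mutant that is unfit on average may be fit along some of them. Second, populations are finite. A mutant starts as one individual among roughly $K$ residents, so a favourable period of length $O(\ln K)$ is enough to make it macroscopic. This raises the problem that we solve here for hyperbolic attractors: \emph{how long does a chaotic resident withstand a mutant with a negative invasion exponent?}

The natural framework is that of stochastic individual-based models \cite{FM}. For residents at a stable equilibrium, the invasion criterion was derived from such models by Champagnat \cite{Cha} and by Champagnat and M\'el\'eard \cite{CM}. Cycles and chaos are excluded by assumption in this theory, see also \cite{BB}. Esser and Kraut \cite{EK1} treated a periodic environment imposed from outside. Recently Billiard, Mian, Smadi and T\'obi\'as \cite{BMST} covered residents on a stable limit cycle, and showed that a mutant with a negative exponent dies out quickly. In all these settings the mutant has only one possible average growth rate.

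For chaotic systems, bursts away from an invariant subspace that attracts on average are known as \emph{bubbling} \cite{ABS}. Power laws for their size and frequency have been obtained from model maps, diffusion approximations and simulations \cite{OAKSY,VHO}, and similar laws have been proposed for the rarity of species \cite{FC}. The closest rigorous result that we know is due to Keller \cite{Kel}. He expresses the stability index of chaotically driven concave maps through the zero of a pressure function, in a setting without noise and without feedback on the driving system. Exponents of this kind also appear for externally imposed random environments \cite{Kes,PS}. We are not aware of such a result for an individual-based model whose fluctuating environment is generated by the population itself.

Our starting point is an idea from the work of Esser and Kraut \cite{EK2} on fitness valleys in periodic environments. They call a trait a \emph{pit stop} if it is unfit on average but grows during a favourable phase. Their analysis shows that a rare transition is dominated by the few mutants that are born just as this phase begins, and that the fate of a mutant can be read from the running integral of its fitness. For them, the favourable phase has a prescribed length and the pit stop population stays of size $K^{o(1)}$. A chaotic resident produces favourable phases of every length, with an exponentially small probability. We show that the best of these phases carry the mutant all the way to a size of order $K$, and we determine the resulting time scale.

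The main obstacle is that the resident cannot be compared with one deterministic orbit for long enough. Moreover, once there are more than $\sqrt K$ mutants, their effect on the resident exceeds the demographic noise. We replace the process by a composition of random smooth maps, at a small multiplicative cost per step, and use the logarithm of the mutant density as an additional coordinate. Random maps are a classical tool for noisy hyperbolic systems \cite{You,Kif88}, and a stepwise Gaussian approximation of population processes is used in \cite{Pro} near a stable equilibrium. Our volume estimates follow the method of standard pairs, see \cite{Dol}.

Section \ref{sec:model} contains the model and the two main results. In Section \ref{sec:heur} we explain the exponent and discuss the limits of our assumptions. The proofs are given in Section \ref{sec:proofs}, and the Appendix provides two technical lemmas.

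\section{Model and Results}\label{sec:model}

\subsection{Model introduction: Individual-based dynamics with a chaotic resident}

There are $q$ resident types $1,\dots,q$ and one mutant type $0$. Let $N^K_j(t)$ be the number of individuals of type $j$ and let $Z^K=N^K/K$. We write $X^K$ for the resident part of $Z^K$ and $Y^K=N^K_0$ for the number of mutants. Density vectors are written as $z=(x,y)$ accordingly. The dynamics are determined by
\begin{itemize}
\item $b_j(z)$ and $d_j(z)$, the \emph{birth} and \emph{death rate} of an individual of type $j$,
\item $K\mu_K\beta(z)$, the total rate at which new mutants appear.
\end{itemize}
Thus $N^K$ is the Markov process whose $j$-th coordinate increases by one at rate $N_jb_j(N/K)+\mathbf 1_{j=0}K\mu_K\beta(N/K)$ and decreases by one at rate $N_jd_j(N/K)$.

\begin{assumption}[Rates]\label{ass:rates}
\begin{enumerate}[label=(\roman*)]
\item The functions $b_j,d_j$ are smooth and strictly positive on $[0,\infty)^{q+1}$, and the $b_j$ are bounded.
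\item The function $\beta$ is continuous, bounded and strictly positive.
\item $\mu_K=K^{-1/\alpha}$ for some $\alpha\in(0,1)$.
\end{enumerate}
\end{assumption}

With $g_j=b_j-d_j$, the process $Z^K$ converges on bounded time intervals to the solution of
\begin{equation}\label{eq:ode}
\dot z_j=z_jg_j(z),\qquad j=0,\dots,q .
\end{equation}
Let $\phi_t$ be the flow of this system on the face $y=0$.

\begin{assumption}[Chaotic resident]\label{ass:hyp}
The flow $\phi_t$ has a hyperbolic attractor $\A\subset(0,\infty)^q$. This means the following.
\begin{enumerate}[label=(\roman*)]
\item $\A$ is compact, contains no equilibrium, and contains a dense forward orbit.
\item $\A=\bigcap_{t\ge0}\phi_t(U)$ for a bounded open set $U$ with $\phi_t(\bar U)\subset U$ for all $t>0$.
\item Over $\A$, the tangent space splits continuously and invariantly into the flow direction, a uniformly contracted bundle $E^s$, and a uniformly expanded bundle $E^u\neq\{0\}$.
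\end{enumerate}
\end{assumption}

Let $\chi(x)=\frac{\dd}{\dd t}\big|_{t=0}\ln|\det (D\phi_t|_{E^u_x})|$ be the rate at which unstable volume expands. For an invariant probability measure $\nu$ on $\A$, let $h(\nu)$ be its entropy per unit time. For a Lipschitz function $\psi$, define the \emph{pressure}
\begin{equation}
\Pres(\psi)=\sup_\nu\big\{h(\nu)-\nu(\chi)+\nu(\psi)\big\}.
\end{equation}
By the work of Bowen and Ruelle \cite{BR}, the supremum is attained by a unique measure $\nu_\psi$, the \emph{equilibrium state}, and $\Pres(0)=0$. The measure $\nu_0$ is the physical (SRB) measure. It gives the time averages along Lebesgue almost every orbit near $\A$. Uniqueness implies in the standard way that
\begin{equation}\label{eq:diff}
\tfrac{\dd}{\dd t}\big|_{t=0}\Pres(\psi+t\psi')=\nu_\psi(\psi').
\end{equation}

\begin{definition}[Invasion fitness]
The \emph{invasion fitness} of the mutant at the resident state $x$ is $f(x)=g_0(x,0)$. Its \emph{average} and \emph{maximal} values are
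\[
f^\av=\nu_0(f)\qquad\text{and}\qquad f^{\max}=\sup_\nu\nu(f).
\]
\end{definition}

The number $f^\av$ is the invasion exponent of \cite{MNG,RWM}. The measures on periodic orbits are dense among the invariant measures \cite{Sig}. Hence $f^{\max}>0$ if and only if $f$ has a positive mean along some periodic orbit in $\A$.

\begin{assumption}[Unfit on average]\label{ass:unfit}
$f^\av<0$.
\end{assumption}

\subsection{Main Result 1: Time until invasion}

We say that the mutant invades at time
\[
T^K_\eps=\inf\{t\ge0: Y^K(t)\ge\eps K\}.
\]
The time scale is determined by the exponent
\begin{equation}\label{eq:theta}
\theta=\inf\Big\{\frac{\nu(\chi)-h(\nu)}{\nu(f)}:\ \nu\text{ invariant},\ \nu(f)>0\Big\},\qquad\inf\emptyset=\infty .
\end{equation}
Since $\Pres(0)=0$, for $s\ge0$ we have $\Pres(sf)\le0$ if and only if $s\le\theta$. The function $s\mapsto\Pres(sf)$ is convex with slope $f^\av<0$ at zero, so $\theta>0$. If $f^{\max}\le 0$, then $\theta=\infty$. If $f^{\max}>0$, then $\theta$ is the unique positive solution of $\Pres(\theta f)=0$, and the slope at this point is
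\[
a:=\nu_{\theta f}(f)>0 .
\]

\begin{theorem}\label{thm:time}
Under Assumptions \ref{ass:rates}--\ref{ass:unfit} there are $\eps_0>0$ and a neighbourhood $U_{\rm in}$ of $\A$ with the following property. If $X^K(0)\in U_{\rm in}$ and $Y^K(0)=0$, then for every $\eps\in(0,\eps_0]$
\[
\frac{\ln\big(K\mu_K\,T^K_\eps\big)}{\ln K}\longrightarrow\theta\qquad\text{in probability, as }K\to\infty .
\]
\end{theorem}

In particular, the resident resists for longer than every power of $K$ if and only if the mutant has a non-positive mean fitness along every periodic orbit in $\A$.

\subsection{Main Result 2: The path of a successful mutant}

The second result describes a single attempt. We switch off mutation and add one mutant at a deterministic time $t_K$. We assume that $\ln K\ll t_K\le K^p$ for some $p<\infty$.

\begin{theorem}\label{thm:single}
Let Assumptions \ref{ass:rates}--\ref{ass:unfit} hold and let $f^{\max}>0$. Take the initial condition and $\eps$ as in Theorem \ref{thm:time}.
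\begin{enumerate}[label=(\alph*)]
\item $\P(T^K_\eps<\infty)=K^{-\theta+o(1)}$.
\item Let $T^*=T^K_{1/\ln K}$ and $L_K=a^{-1}\ln K$. Conditionally on $T^K_\eps<\infty$, for every continuous $\psi$,
\[
\frac1{L_K}\int_{T^*-L_K}^{T^*}\psi(X^K(t))\,\dd t\to\nu_{\theta f}(\psi)
\qquad\text{and}\qquad
\frac{\ln\big(1+Y^K(T^*-L_K)\big)}{\ln K}\to0
\]
in probability.
\end{enumerate}
\end{theorem}

\section{Heuristics and Discussion}\label{sec:heur}

\subsection{Explanation of the main results}

This section only serves as a guide and is not used in the proofs. While it is rare, the mutant population grows like $\exp\int f(X^K(t))\,\dd t$. Suppose that the resident imitates an invariant measure $\nu$ with $\nu(f)>0$. The mutant then needs a time $t=\ln K/\nu(f)$ to become macroscopic. There are about $e^{th(\nu)}$ distinguishable orbits with these statistics, and each is followed with probability about $e^{-t\nu(\chi)}$. A pit stop of this kind therefore has probability
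\[
K^{-(\nu(\chi)-h(\nu))/\nu(f)} .
\]
The cheapest choice is $\nu_{\theta f}$, which explains Theorem \ref{thm:single}. As in \cite{EK2}, the mutant has to be present when the favourable phase begins. About $K^\theta$ mutants are needed for this to happen once, and they arrive at a rate of order $K\mu_K$. This gives Theorem \ref{thm:time}.

Two effects could spoil this count. The resident might be steered by an unusually large demographic fluctuation, which also has a polynomial cost. It might also be steered by the mutant, since very small state-dependent forces can hold a chaotic system on an unstable orbit \cite{OGY}. It is therefore not enough to know that these perturbations are small. We use that they are small in the $C^2$ norm as functions of $(\ln x,\ln y)$. In these coordinates the mutant direction is neutral, however large $f$ is compared with the expansion rate of the resident.

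\subsection{On the assumptions}

Every smooth vector field on a compact subset of the open orthant can be written in the form \eqref{eq:ode} with admissible rates. After an embedding, every hyperbolic attractor therefore occurs for $q$ large enough. For an example with $f^\av<0<f^{\max}$, choose a smooth $f$ with $|f|\le 1$ that equals $1$ on one periodic orbit and $-1$ outside a thin tube around it. Both inequalities persist under small changes of $f$.

Some delay $t_K$ is needed in Theorem \ref{thm:single}. A resident that starts exactly on a favourable orbit stays near it for a time of order $\ln K$ at no cost.

\subsection{Beyond the present results}

We determine exponents, not constants. We also stop at the level $\eps K$. Whether the mutant then replaces the resident depends on the global behaviour of \eqref{eq:ode}. Our proof uses uniform hyperbolicity and does not cover attractors of Lorenz or H\'enon type.

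\section{Proofs}\label{sec:proofs}

We drop the index $K$. The constants $c,C$ may change from line to line and depend neither on $K$ nor on the initial state. We use logarithmic coordinates $\xi=\ln x$, $u=\ln y$, $w=(\xi,u)$, and keep the symbols $\phi_t,\A,U,f,X$ in these coordinates. This does not change the pressure. Time is cut into steps of a length $\tau$ that is fixed below. We write $X_n=X(n\tau)$, $Y_n=Y(n\tau)$ and
\[
\hat\psi(\xi)=\int_0^\tau\psi(\phi_t\xi)\,\dd t,\qquad n_0=\lceil\log_2K\rceil,\qquad M_*=(\ln K)^4 .
\]

\subsection{Proof of Theorem \ref{thm:time}}

The argument has five parts.
\begin{itemize}
\item We estimate volumes on unstable discs, uniformly over all sequences of maps that are close to the dynamics without feedback.
\item We compare one step of the population process with one such map, chosen at random.
\item We deduce an exponential moment bound, which limits the probability of a pit stop.
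\item We construct pit stops that attain this bound.
\item We count the attempts.
\end{itemize}

\subsubsection{Growth of unstable discs}

Let $E^c$ be the sum of $E^s$ and the flow direction. Extend $E^u$ and $E^c$ continuously to a neighbourhood of $\A$. An \emph{unstable disc of radius $r$} is a subset of $U$ of the form
\[
\{\xi+v+H(v):\ v\in E^u_\xi,\ |v|<r\},
\]
where $H$ is a $C^1$ map into $E^c_\xi$ with $H(0)=0$ and $\|DH\|\le2$. We take $U$ and $r_0\le 1/3$ small enough for Lemma \ref{lem:pressure}.

Without noise and feedback, one step is described by
\[
F(\xi,u)=\big(\phi_\tau\xi,\ u+\hat f(\xi)\big).
\]
We call a map on $U\times\R$ \emph{$\delta$-admissible} if it is within $\delta$, in the $C^2$ norm, of $F$ or of a \emph{reset map} $(\xi,u)\mapsto(\phi_\tau\xi,u^*)$ with a constant $u^*$.

A \emph{flat disc} is a ball $D$ with centre $(\xi,u)$ in the plane $(\xi+E^u_\xi)\times\{u\}$. We only consider flat discs in $U\times\R$ with radius between $8/K$ and $K^{-1/2}$. Let $\sigma$ be the normalised Lebesgue measure on $D$, and let $D'$ be the concentric disc of half the radius. Given admissible maps $F_0,F_1,\dots$, write
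\[
(\xi_n,u_n)=F_{n-1}\circ\dots\circ F_0\quad\text{on }D .
\]
Let $\dist_n$ and $\vol_n$ be the path metric and the volume on $D$ induced by $\xi_n$.

\begin{lemma}\label{lem:cones}
One can choose $\tau$, $U$, a compact set $U_0\subset U$ containing $\phi_\tau(\bar U)$ in its interior, and constants $\delta_0,\Lambda,\rho>0$ with $4\Lambda\rho\le1\le\Lambda$, such that the following holds for large $K$ and all sequences of $\delta_0$-admissible maps.
\begin{enumerate}[label=(\roman*)]
\item For $n\ge 1$, $\xi_n$ is an immersion with values in $U_0$. For all $n$, we have $\dist_{n+1}\ge2\dist_n$, and $u_n$ is $\Lambda$-Lipschitz for $\dist_n$.
\item The function $\ln(\dd\sigma/\dd\!\vol_n)$ is $C$-Lipschitz for $\dist_n$.
\item If $\dist_n(p,\partial D)\ge1$, then $\xi_n$ embeds the $\dist_n$-ball $B_n(p)$ of radius $\rho$. The image contains an unstable disc of radius $\rho/3$ and lies in one of radius $r_0$.
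\end{enumerate}
\end{lemma}

\begin{proof}
Split $v=v^u+v^c$ and consider the cones
\[
\mathcal C=\{(v,v')\in\R^q\times\R:\ |v^c|\le|v^u|,\ |v'|\le\Lambda|v|\}.
\]
Over $\A$, the maps $D\phi_t$, $t\ge0$, are uniformly bounded on $E^c$ and expand $E^u$ at some rate $\lambda>0$. If $|v^c|\le|v^u|$, it follows that $|D\phi_sv|\le Ce^{-\lambda(t-s)}|D\phi_tv|$ for $0\le s\le t$. Integration gives $|D\hat f\,v|\le\Lambda_0|D\phi_\tau v|$ with $\Lambda_0$ independent of $\tau$. Set $\Lambda=\Lambda_0+1$.

For large $\tau$, the derivative of $F$ over $\A\times\R$ then has three properties. It maps the non-zero vectors of $\mathcal C$ into the interior of $\mathcal C$. It multiplies the length of their resident component by more than $2$. Its norm on $E^c\oplus\R$ is $O(\tau)$, while it expands $\mathcal C$ by at least $ce^{\lambda\tau}$. The same holds for reset maps. By compactness, these properties persist on $\bar U\times\R$ if we replace $U$ by $\phi_t(U)$ with $t$ large, and they persist for $\delta_0$-admissible maps. We also take $\delta_0$ so small that these maps take values in $U_0\times\R$. Since $D$ is tangent to $\mathcal C$, we obtain (i).

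Let $\mathrm{II}_n$ be the second fundamental form of the immersion $(\xi_n,u_n)$. For a tangent vector $v$,
\[
\mathrm{II}_{n+1}(DF_nv,DF_nv)=\pi\big(DF_n\,\mathrm{II}_n(v,v)+D^2F_n(v,v)\big),
\]
where $\pi$ is the projection onto the new normal space. The old tangent plane is uniformly transverse to $E^c\oplus\R$, and $\pi DF_n$ vanishes on it. So $\|\pi DF_n\|\le C\tau$. For our large $\tau$, this gives $\|\mathrm{II}_{n+1}\|\le\frac12\|\mathrm{II}_n\|+C$. Hence the tangent planes are uniformly Lipschitz for $\dist_n$.

The Jacobian $\dd\!\vol_{n+1}/\dd\!\vol_n$ is at least one and is a smooth function of $DF_n$ and the tangent plane. Its logarithm is therefore $C$-Lipschitz for $\dist_n$. Summing over the earlier steps and using (i) proves (ii).

For (iii), take $r_0$ so small that, within distance $3r_0$ of $\xi_n(p)$, the tangent planes have slope at most $2$ with respect to the splitting at $\xi_n(p)$. Lift the rays of $E^u_{\xi_n(p)}$ of length less than $r\le r_0$ along $E^c_{\xi_n(p)}$. The lifts have length at most $3r\le1$, so they do not reach $\partial D$, and they form an unstable disc of radius $r$. For $r=\rho/3$ this disc lies in the ball. For $r=r_0$ it contains the ball, provided $\rho$ is small.
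\end{proof}

By (i), $\dist_n(D',\partial D)\ge4$ for all $n\ge n_0$. For $\cS\subset D$, let $\cS^{[n]}$ be its $\rho$-neighbourhood for $\dist_n$.

\begin{lemma}\label{lem:avg}
Let $\dist_n(\cS,\partial D)\ge2$ and $H\ge0$, and put $I(p)=\int_{B_n(p)}H\,\dd\!\vol_n$. Let $\omega>0$ be such that $\ln\omega$ is $L$-Lipschitz for $\dist_n$. Then
\begin{align}
\int_{\cS}H\omega\,\dd\sigma&\le C_L\,\sup_{\cS^{[n]}}I\ \int_{\cS^{[n]}}\omega\,\dd\sigma,\label{eq:avgup}\\
\int_{\cS^{[n]}}H\,\dd\sigma&\ge c\,\inf_{\cS}I\ \ \sigma(\cS).\label{eq:avglow}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cones}, the balls involved have volume between $c$ and $C$, and the densities of $\sigma$ and $\omega\sigma$ vary by a bounded factor on each of them. Integrate $H(p')\,\omega(p)\frac{\dd\sigma}{\dd\!\vol_n}(p)$ with respect to $\vol_n\otimes\vol_n$ over the pairs with $\dist_n(p,p')<\rho$ and $p'\in\cS$. The two orders of integration give \eqref{eq:avgup}. The same computation with $\omega=1$, over the pairs with $p\in\cS$, gives \eqref{eq:avglow}.
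\end{proof}

\begin{lemma}\label{lem:vol}
For every Lipschitz function $\psi$ and $\eta>0$ there are $\delta>0$ and $C<\infty$ such that, for all sequences of $\delta$-admissible maps and all $n_0\le n_1\le n_2$,
\[
\int_{D'}\exp\Big(\sum_{i=n_1}^{n_2-1}\hat\psi(\xi_i)\Big)\dd\sigma\le Ce^{(n_2-n_1)\tau(\Pres(\psi)+\eta)} .
\]
\end{lemma}

\begin{proof}
Fix a block length $N$. Let $k_l=n_1+lN$ and $\omega_l=\exp\sum_{i=n_1}^{k_l-1}\hat\psi(\xi_i)$. By Lemma \ref{lem:cones}(i), $\ln\omega_l$ is Lipschitz for $\dist_{k_l}$, with a constant that depends on neither $l$ nor $N$.

Choose $N$ large, and then $\delta$ so small that over $N$ steps the resident component of the perturbed orbit is close to the flow. Lemmas \ref{lem:cones}(iii) and \ref{lem:pressure}(a) give
\[
\int_{B_{k_l}(p)}\frac{\omega_{l+1}}{\omega_l}\,\dd\!\vol_{k_l}\le e^{N\tau(\Pres(\psi)+\eta/2)} .
\]
For large $N$, the constant in \eqref{eq:avgup} is below $e^{N\tau\eta/2}$. Thus
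\[
\int_\cS\omega_{l+1}\,\dd\sigma\le e^{N\tau(\Pres(\psi)+\eta)}\int_{\cS^{[k_l]}}\omega_l\,\dd\sigma .
\]
Start with $\cS=D'$ at the last complete block and go down to $l=0$. All sets that occur lie within $\dist_{n_1}$-distance $2\rho$ of $D'$, so Lemma \ref{lem:avg} applies to them. The incomplete block costs a constant factor.
\end{proof}

\subsubsection{Resident stability and replacement by random maps}

We generate the mutations from a Poisson process of \emph{candidates} with rate $K\mu_K\sup\beta$. At each candidate time, a mutant is added with probability $\beta(Z)/\sup\beta$. Until the final paragraphs of this proof, we condition on the candidate times and assume that no step contains more than a fixed number $k_0$ of them. All estimates are uniform in such configurations, and $k_0$ only affects how large $K$ has to be. They also hold if a candidate is accepted with probability one.

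Consider a step that starts from $z=(x,y)$ with $x\in\bar U$ and $y\le1$. We can describe it in two ways.
\begin{itemize}
\item As a \emph{resident step}, if $Y\le K^{1/4}$. We then track the types $J=\{1,\dots,q\}$.
\item As a \emph{full step}, if $Y\ge1$. We then track $J=\{0,\dots,q\}$.
\end{itemize}
Let $W$ and $W'$ be the logarithmic densities of the tracked types at the beginning and at the end of the step. Let $\bar z$ be the solution of \eqref{eq:ode} with the same initial values for the tracked types and with no other type present. Let $\Phi$ be the corresponding time-$\tau$ map in logarithmic coordinates. Measuring time from the beginning of the step, put
\[
\underline n=\min_{j\in J}N_j(0),\qquad e_j(t)=\frac{N_j(t)-K\bar z_j(t)}{\sqrt{N_j(0)}},\qquad\Delta(w)=\operatorname{diag}\big((Ke^{w_j})^{-1/2}\big)_{j\in J}.
\]
Lemma \ref{lem:step} provides a constant $C_0$ and matrices $S(w)$ such that
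\[
\Xi=S(W)^{-1}\Delta(W)^{-1}\big(W'-\Phi(W)\big)
\]
is asymptotically a standard Gaussian vector.

We call the step \emph{normal} if $\sup Y\le C_0\max\{Y(0),M_*\}$ and $\sup|e|\le\ln K$. The last bound is required for the resident description if $Y(0)\le K^{1/4}$, and for the full description if $Y(0)\ge M_*$. By Lemma \ref{lem:step}(a),
\begin{equation}\label{eq:normal}
\P(\text{the step is not normal})\le Ce^{-c(\ln K)^2}.
\end{equation}
If step $n$ is normal and $Y_n\le\eps K$, then, uniformly,
\begin{gather}
\sup_{t\le\tau}|X(n\tau+t)-\phi_tX_n|+\Big|\int_{n\tau}^{(n+1)\tau}g_0(Z)\,\dd t-\hat f(X_n)\Big|\le C\eps+o(1),\label{eq:N1}\\
\big|\ln(Y_{n+1}/Y_n)-\hat f(X_n)\big|\le C\eps+o(1)\qquad\text{if }Y_n\ge M_*.\label{eq:N2}
\end{gather}
We always take $\eps$ so small that \eqref{eq:N1} implies $X_{n+1}\in U_0$.

For $\varrho\in(0,1)$, we say that $w\in\R^J$ is \emph{close} to $W$ if $|\Delta(W)^{-1}(w-W)|\le\varrho$. Given such a point and a noise vector $\zeta$, set
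\[
w'=\Phi(w)+\Delta(w)S(w)\zeta,\qquad\zeta'=S(W)^{-1}\Delta(W)^{-1}\big(w'-\Phi(W)\big).
\]
Thus $\zeta'$ is the coordinate of $w'$ in the chart in which $W'$ has the coordinate $\Xi$. We partition $\R^J$ into cubes $Q$ of side $c_0\varrho$. The next lemma says that the noise of one step absorbs the discrepancy left by the previous one.

\begin{lemma}\label{lem:cubes}
There is $c_0>0$ such that $w'$ is close to $W'$ whenever $\Xi$ and $\zeta'$ lie in the same cube and $|\Xi|\le\sqrt{\underline n}$. Moreover, the following holds for every $\eta>0$.
\begin{enumerate}[label=(\alph*)]
\item There are $\varrho$ and a law of $\zeta$ such that, for large $K$, $\underline n\ge M_*$ and all cubes,
\[
\P(\Xi\in Q,\ \text{the step is normal})\le e^\eta\,\P\big(\zeta'\in Q,\ |\zeta|\le(\ln K)^{3/2}\big).
\]
\item There are $\varrho$, $R$, $M_0$ and a law of $\zeta$ on $\{|\zeta|\le R\}$ such that, for $\underline n\ge M_0$ and all cubes,
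\[
\P(\Xi\in Q)\ge e^{-\eta}\,\P(\zeta'\in Q).
\]
If a resident step starts without mutants and has one candidate, lying in its first half, then also $\P(\Xi\in Q,\,Y(\tau)=M)\ge c_M\P(\zeta'\in Q)$ for every fixed $M\ge1$ and large $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|\Xi|\le\sqrt{\underline n}$, then $|W'-W|\le C$. So $\Delta(W')$ and $\Delta(W)$ are comparable, which proves the first claim.

We have $\partial\Phi_j/\partial w_l=\delta_{jl}+O(z_l)$. The entries of $\Delta^{-1}D\Phi\,\Delta$ are therefore $\delta_{jl}+O(\sqrt{z_jz_l})$, and they are bounded. For $w$ close to $W$, it follows that
\begin{equation}\label{eq:affine}
\zeta'=B\zeta+v\qquad\text{with}\qquad\|B-\mathrm{Id}\|+|v|\le C\varrho .
\end{equation}
Let $\gamma$ denote the standard Gaussian density and its law.

(a) Give $\zeta$ the density $\pi=(1-\eta')\gamma+\eta'c_J(1+|\zeta|)^{-|J|-1}$, where $c_J$ is a normalising constant and $\eta'$ is small. Then $|\nabla\ln\pi|\le C_{\eta'}/(1+|\zeta|)$. By \eqref{eq:affine}, for small $\varrho$ the density of $\zeta'$ is at least $(1-\eta')\pi$ everywhere. Fix such a $\varrho$.

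On a normal step, $|\Xi|\le C\sup|e|\le C\ln K$. Lemma \ref{lem:step}(a) thus bounds the left-hand side by $Ce^{-c\dist(0,Q)^2}$, which is at most $\pi(Q)$ for all but finitely many cubes. For the remaining cubes, Lemma \ref{lem:step}(b) bounds it by $(1+\eta')\gamma(Q)\le\frac{1+\eta'}{1-\eta'}\pi(Q)$. Finally, only cubes within distance $C\ln K$ of the origin matter, and on these the restriction on $|\zeta|$ is void.

(b) Let $\zeta$ be Gaussian, conditioned on $|\zeta|\le R$. For large $R$ and then small $\varrho$, \eqref{eq:affine} shows that $\zeta'$ has a density of at most $e^{\eta/2}\gamma$, supported in a fixed finite family of cubes. Apply Lemma \ref{lem:step}(b) and (c) to these cubes.
\end{proof}

A \emph{plan} declares each step to be a resident or a full step, and assigns a number $u^*_{n+1}$ to each resident step $n$. Fix a plan, a level $\eps$, a floor $M_0\le K$, and independent noise vectors with $|\zeta_n|\le R$. We define random maps by
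\begin{equation}\label{eq:maps}
F_n(w)=\begin{cases}
\big(\phi_\tau\xi+\Delta(\xi)S(\xi)\zeta_n,\ u^*_{n+1}\big)&\text{(resident step)},\\
F(w)+\kappa(u)\big[\Phi(w)-F(w)+\Delta(w)S(w)\zeta_n\big]&\text{(full step)}.
\end{cases}
\end{equation}
Here $\kappa$ is a smooth cut-off with uniformly bounded derivatives. It equals one on $[\ln(M_0/K)-1,\ \ln\eps+2]$ and vanishes at distance at least one from this interval.

The difference $\Phi-F$ is a smooth function of $(\xi,e^u)$ that vanishes for $e^u=0$. Hence it is $O(e^u)$, together with its first two derivatives in $w$. So every $F_n$ is $\delta$-admissible with
\begin{equation}\label{eq:delta}
\delta=C\big(\eps+R/\sqrt{M_0}\big).
\end{equation}
For a full step we also have $|F_n(w)-F(w)|\le C(e^u+R/\sqrt{M_0})$.

\subsubsection{An upper bound for pit stops}

In this part, the initial state is arbitrary with $X_0\in U_0$. Let $\G^\eps_n$ be the event that the steps $0,\dots,n-1$ are normal and that $T_\eps>n\tau$. This event increases with $\eps$.

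\begin{lemma}\label{lem:moment}
For every Lipschitz function $\psi$ and all $A,\eta>0$ there is $\eps>0$ such that, for large $K$ and $n_0\le n_1\le n_2\le A\ln K$,
\[
\E\Big[\exp\Big(\sum_{i=n_1}^{n_2-1}\hat\psi(X_i)\Big);\ \G^\eps_{n_2}\Big]\le K^\eta e^{(n_2-n_1)\tau\Pres(\psi)} .
\]
In particular, for $\eps=1/\ln K$ the bound holds with $K^{o(1)}$ in place of $K^\eta$.
\end{lemma}

\begin{proof}
\emph{Step 1: There are few plans.} Consider a path in $\G^\eps_{n_2}$. A \emph{run} is a maximal interval of integers in $[0,n_2]$ on which $Y_i\ge M_*$. We call it \emph{high} if $Y_i>K^{1/4}$ somewhere on it. A high run that does not start at $0$ starts from a value of at most $C_0M_*$, so its length is at least $c\ln K$. The number of high runs is therefore bounded by a constant depending on $A$.

Declare a step to be full if both its ends lie in one high run, and to be a resident step otherwise. Every resident step starts with $Y_i\le K^{1/4}$. For the step that leaves a high run, this follows from \eqref{eq:N2}. If a resident step $i$ is followed by a full step, put $u^*_{i+1}=\ln(Y_{i+1}/K)$, and otherwise put $u^*_{i+1}=0$. At most $(\ln K)^C$ plans arise in this way.

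\emph{Step 2: Comparison for a fixed plan.} Call a path \emph{compatible} with the plan if
\begin{itemize}
\item all its steps are normal,
\item $M_*\le Y_i<\eps K$ at the start of full steps and $Y_i\le K^{1/4}$ at the start of resident steps,
\item $Y_{i+1}=Ke^{u^*_{i+1}}$ whenever a resident step $i$ is followed by a full step.
\end{itemize}
Let $\eta'>0$. Use the maps \eqref{eq:maps} with $M_0=M_*$ and with the noise from Lemma \ref{lem:cubes}(a) for $\eta'$, replaced by zero if its norm exceeds $R=(\ln K)^{3/2}$.

Let $V_n$ be the expectation of $\exp\sum_{n\vee n_1\le i<n_2}\hat\psi(X_i)$ on the event of compatibility from step $n$ on, as a function of the state at time $n\tau$. Let $v_n(w)$ be the expectation of the same functional, without restriction, for the orbit of the random maps started from $w$ at step $n$. We claim that
\begin{equation}\label{eq:compare}
V_n\le e^{2\eta'(n_2-n)}v_n(w)
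\end{equation}
whenever $w$ is close to the state in the coordinates tracked by step $n$.

This is clear for $n=n_2$. For the backward induction, we may assume that the state satisfies the conditions for step $n$, as otherwise $V_n=0$. In a full step we then have $\kappa(u)=1$. The weights of step $n$ at the two points differ by a factor $1+O(K^{-1/2})$. If the step is compatible and $\Xi\in Q$, then every image $F_n(w)$ with chart coordinate in $Q$ is close to the new state. When a run begins, the mutant coordinates even agree, by the choice of $u^*_{n+1}$. So $V_{n+1}$ is at most $e^{2\eta'(n_2-n-1)}$ times the infimum of $v_{n+1}$ over these images. Summing over $Q$ with Lemma \ref{lem:cubes}(a) proves \eqref{eq:compare}.

\emph{Step 3: Averaging over the starting point.} Let $D$ be the flat disc of radius $c\varrho K^{-1/2}$ around the initial state, with any value of $u$ if $Y_0=0$. All its points are close to the initial state. We may therefore average \eqref{eq:compare} for $n=0$ over $w\in D'$. By \eqref{eq:delta}, Lemma \ref{lem:vol} applies to every realisation of the noise if $\eps$ is small and $K$ is large. After summing over the plans, the expectation in the lemma is at most
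\[
C(\ln K)^Ce^{2\eta'n_2}e^{(n_2-n_1)\tau(\Pres(\psi)+\eta')} .
\]
It remains to choose $\eta'$ small compared with $\eta/A$.
\end{proof}

Recall that $T^*=T_{1/\ln K}$.

\begin{lemma}\label{lem:upper}
For every $B>0$ there are $A,\eps>0$ such that the following holds for large $K$, with $\ell=\lceil A\ln K\rceil$ and $n=n_0+\ell$.
\begin{enumerate}[label=(\alph*)]
\item If the steps $n_0,\dots,n-1$ contain no candidate, then $\P(\G^\eps_n,\,Y_n>0)\le K^{-B}$.
\item Let $\mathcal I$ be the event that the steps $0,\dots,n$ are normal and $T^*\in(n\tau,(n+1)\tau]$. On $\mathcal I$, let $k$ be the first index such that $Y_k,\dots,Y_n\ge M_*$. Then $\P(\mathcal I,\,k\le n_0)\le K^{-B}$, and
\begin{equation}\label{eq:climb}
\sum_{i=k}^{n-1}\hat f(X_i)=(1+o(1))\ln K\qquad\text{on }\mathcal I\cap\{k>n_0\}.
\end{equation}
\item For every finite $s\in(0,\theta]$, we have $\P(\mathcal I)\le K^{-B}+K^{-s+o(1)}$.
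\end{enumerate}
\end{lemma}

\begin{proof}
Since $f^\av<0$, there is $s_0>0$ with $\Pres(s_0f)<0$. Put $c_1=-\tau\Pres(s_0f)/(2s_0)$. For each $A$, Lemma \ref{lem:moment} with $\eta=1$ and Markov's inequality give an $\eps$ such that
\begin{equation}\label{eq:long}
\P\Big(\G^\eps_n,\ \sum_{i=n_0}^{n-1}\hat f(X_i)\ge-c_1\ell\Big)\le Ke^{-s_0c_1\ell}.
\end{equation}

(a) In the absence of candidates, $Y(t)\exp(-\int_{n_0\tau}^tg_0(Z))$ is a non-negative local martingale. On $\G^\eps_{n_0}$ it starts below $K$. Suppose that $\G^\eps_n$ occurs, that $Y_n>0$, and that the event in \eqref{eq:long} does not occur. For small $\eps$, \eqref{eq:N1} shows that the martingale then ends above $e^{c_1\ell/2}$. This has probability at most $Ke^{-c_1\ell/2}$. Now take $A$ large.

(b) On $\mathcal I$ we have $Y_n\ge K/(C_0\ln K)$, and $Y_i<K/\ln K$ for all $i\le n$. The error in \eqref{eq:N2} is thus $o(1)$. If $k\le n_0$, then $\sum_{i=n_0}^{n-1}\hat f(X_i)\ge-\ln C_0-o(\ell)$, and \eqref{eq:long} applies. If $k>n_0$, then $M_*\le Y_k\le C_0M_*$, and summing \eqref{eq:N2} gives \eqref{eq:climb}.

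(c) We have $\Pres(sf)\le0$. For each of the at most $\ell$ values of $k>n_0$, Lemma \ref{lem:moment} with $\psi=sf$ and Markov's inequality bound the probability of \eqref{eq:climb} by $K^{-s+o(1)}$.
\end{proof}

\subsubsection{Growth of a pit stop population to a macroscopic size}

\begin{lemma}\label{lem:lower}
Let $\theta<\infty$. There are $\eps>0$ and $C_1<\infty$ with the following property. Suppose that $X_0\in U_0$ and $Y_0=0$. Suppose also that the first $\lceil C_1\ln K\rceil$ steps contain exactly one candidate, which lies in the first half of step $n_0$. Then, uniformly,
\[
\P(T_\eps\le C_1\tau\ln K)\ge K^{-\theta-o(1)} .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Favourable blocks.} Let $0<\eta\le\eta_1:=a/4$. For a block length $N$, call $p\in D$ \emph{$\eta$-good at step $n$} if
\[
\Big|\frac1{N\tau}\int_0^{N\tau}f(\phi_t\xi_n(p))\,\dd t-a\Big|<\eta .
\]
By Lemma \ref{lem:cones}(iii), Lemma \ref{lem:pressure}(b) and \eqref{eq:avglow}, we can fix $N=N(\eta)\ge2/(\eta\tau)$ such that
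\begin{equation}\label{eq:block}
\sigma\big(p\in\cS^{[n]}:\ p\text{ is $\eta$-good at step }n\big)\ge e^{-N\tau(\theta a+\eta)}\sigma(\cS)
\end{equation}
whenever $\dist_n(\cS,\partial D)\ge2$. Choose $\delta(\eta)\le\delta_0$ so small that the following holds. If $N(\eta)$ successive maps are within $\delta(\eta)$ of $F$ along an orbit, then they change $u$ by $\int_0^{N\tau}f(\phi_t\xi)\,\dd t$ up to an error of at most one. Fix $\eps$ with $C\eps\le\delta(\eta_1)/2$, for the constant in \eqref{eq:delta}.

\emph{Step 2: The random maps.} Let $\eta$ be small, and take $\varrho,R,M_0$ and the noise from Lemma \ref{lem:cubes}(b). Increase $M_0$ so that $M_0\ge4R^2+4$ and $CR/\sqrt{M_0}\le\frac12\min\{\delta(\eta),\delta(\eta_1)\}$. Let $M$ be a large integer, fixed below. In our plan, the steps $0,\dots,n_0$ are resident steps with $u^*=\ln(M/K)$, and all later steps are full. Let $D$ be the flat disc from the proof of Lemma \ref{lem:moment}, and fix a realisation of the noise.

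From step $n_0+1$ on, we place $l_1$ blocks of length $N(\eta)$, followed by $l_2$ blocks of length $N(\eta_1)$, where
\[
l_1=\Big\lfloor\frac{(1-\eta)\ln K}{(a+2\eta)N(\eta)\tau}\Big\rfloor,\qquad l_2=\lceil C_2\eta\ln K\rceil .
\]
The constant $C_2$ will not depend on $\eta$. Let $m_l$ be the first step of block $l\ge 0$. Set $\cS_0=D'$, and let $\cS_{l+1}$ consist of the points of $\cS_l^{[m_l]}$ that are good at step $m_l$, with the accuracy $\eta$ or $\eta_1$ of this block. These sets stay within $\dist_{n_0}$-distance $2\rho$ of $D'$. By \eqref{eq:block}, the last set $\cS$ satisfies
\begin{equation}\label{eq:mass}
\sigma(\cS)\ge K^{-\theta-C\eta}
\end{equation}
for large $K$, with $C$ independent of $\eta$.

Let $p\in\cS$. For each block $l$ there is a point $p'$ that is good for this block and satisfies $\dist_{m_{l+1}}(p,p')\le2\rho$. By Lemma \ref{lem:cones}(i), the values of $u$ at $p$ and $p'$ differ by at most $1/2$ throughout the block.

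We now argue by induction over the first $l_1$ blocks. As long as $e^u\le CK^{-\eta}$, the maps are within $\delta(\eta)$ of $F$ along the orbit of $p'$. So $u(p)$ increases over the block by an amount between $(a-2\eta)N(\eta)\tau$ and $(a+2\eta)N(\eta)\tau$. By the choice of $l_1$, the bound on $e^u$ persists. At the end of these blocks, $u\ge-C\eta\ln K$.

Each of the last $l_2$ blocks increases $u(p)$ by at least $aN(\eta_1)\tau/2$, because all maps are within $\delta(\eta_1)$ of $F$. For a suitable $C_2$, the orbit of $p$ therefore reaches $u\ge\ln\eps+1$. It does so within $C_1\ln K$ steps, where $C_1$ does not depend on $\eta$. Inside a block, $u$ drops by at most $C(N(\eta)+N(\eta_1))$. We choose $M$ so large that $u\ge\ln(M_0/K)+1$ from step $n_0+1$ on.

\emph{Step 3: Return to the population process.} Let $v_n(w)$ be the probability that the orbit of the random maps, started from $w$ at step $n$, reaches $u\ge\ln\eps+1$ in a full step by step $C_1\ln K$, without falling below $\ln(M_0/K)+1$ in an earlier full step. Let $V_n$ be the probability that the population process, started at step $n$, has $Y\ge\eps K$ at some time up to $C_1\tau\ln K$. For $n>n_0$ and close starting points, we claim that
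\[
V_n\ge e^{-\eta(C_1\ln K-n)}v_n(w).
\]
If $u\ge\ln\eps+1$, then $V_n=1$. If $u<\ln(M_0/K)+1$, then $v_n(w)=0$. In the remaining case, $\kappa(u)=1$ and $\underline n\ge M_0$. On $\{\Xi\in Q\}$, the new state is close to every image $F_n(w)$ with chart coordinate in $Q$. The claim thus follows by backward induction from Lemma \ref{lem:cubes}(b).

The induction continues through step $n_0$, where we require $Y_{n_0+1}=M$ and lose the constant factor $c_M$. It then continues through the earlier steps, in which $Y=0$. Averaging over $w\in D$ and using \eqref{eq:mass}, we get $V_0\ge cK^{-\theta-C\eta}$. Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

\subsubsection{Counting the attempts and conclusion}

Let $U_{\rm in}=\phi_\tau(U)$. Let $\eps_0$ be the smallest of the levels required for \eqref{eq:N1}, for Lemma \ref{lem:upper} with $B=1$ and, if $\theta<\infty$, for Lemma \ref{lem:lower}. Since $T^*\le T_\eps\le T_{\eps_0}$ for large $K$, it suffices to bound $T^*$ from below and $T_{\eps_0}$ from above.

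All time horizons below are polynomial in $K$, and $K\mu_K$ is a negative power of $K$. So for a suitable $k_0$, with high probability no step contains more than $k_0$ candidates. By \eqref{eq:normal} and \eqref{eq:N1}, with high probability all steps that start before $T_{\eps_0}$ are normal and start in $U_0$. We work on these events.

For the lower bound, let $0<s'<s<\theta$ and $t^-=K^{s'}/(K\mu_K)$. Take $B>s$ with $t^-K^{-B}\to0$, and take $\ell$ from Lemma \ref{lem:upper}. With high probability, there is no candidate in the first $n_0+\ell+1$ steps. For each later step $n$, apply Lemma \ref{lem:upper} from step $n-n_0-\ell$ on. Given the candidates, $T^*$ falls into step $n$ with probability at most $K^{-s+o(1)}$. If the steps $n-\ell,\dots,n$ contain no candidate, this requires $Y_n>0$, and the probability is at most $K^{-B}$. The expected number of candidates up to time $t^-$ is $O(K^{s'})$. Hence
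\[
\P(T^*\le t^-)\le C\ell K^{s'}K^{-s+o(1)}+Ct^-K^{-B}+o(1)\longrightarrow0 .
\]
This finishes the proof if $\theta=\infty$.

For the upper bound, let $\theta<\infty$ and take $\ell$ from Lemma \ref{lem:upper} with $B=1$. Divide time into trials. Each trial consists of a first stage of $n_0+\ell$ steps and a second stage of $\lceil C_1\ln K\rceil$ steps. Consider a trial that starts with $X\in U_0$ and $Y<\eps_0K$. With probability at least $cK\mu_K$ it contains exactly one candidate, placed in the second stage as in Lemma \ref{lem:lower}.

Given this, Lemma \ref{lem:upper}(a) shows that, with probability $1-o(1)$, either the mutant invades during the first stage or this stage ends with $Y=0$ and $X\in U_0$. By Lemma \ref{lem:lower}, the trial thus leads to invasion with probability at least $K\mu_KK^{-\theta-o(1)}$, uniformly in its starting state. By the Markov property, for every $\eta>0$, with high probability one of the first $K^{\theta+\eta}/(K\mu_K)$ trials succeeds. Each trial lasts $O(\ln K)$. This proves Theorem \ref{thm:time}.\qed

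\subsection{Proof of Theorem \ref{thm:single}}

Shift the time grid so that $t_K$ lies in the first half of a step, and regard $t_K$ as the only candidate. The bound \eqref{eq:normal} also holds for an initial step of length less than $\tau$. Up to an event whose probability is smaller than every power of $K$, all steps before $T_{\eps_0}$ and before time $2K^p$ are normal and start in $U_0$. Since $t_K\gg\ln K$, we can apply the previous lemmas starting $O(\ln K)$ steps before $t_K$.

\subsubsection{Probability of invasion}

Lemma \ref{lem:lower} gives $\P(T_\eps<\infty)\ge K^{-\theta-o(1)}$. For the converse, take $B=\theta+1$ in Lemma \ref{lem:upper}. By part (a), the probability that the mutant is alive $\ell+1$ steps after its arrival, without having reached $K/\ln K$, is $O(K^{-B})$. By part (c), each of the earlier steps contains $T^*$ with probability at most $K^{-\theta+o(1)}$. So $\P(T^*<\infty)\le K^{-\theta+o(1)}$, which proves (a).

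\subsubsection{The resident during the ascent}

By (a) and Lemma \ref{lem:upper}(a),(b), we may assume that $T^*$ falls into one of $O(\ln K)$ given steps $n$, and that \eqref{eq:climb} holds for some $k$ with $n-k\le\ell$. Since $\hat f$ is bounded, \eqref{eq:climb} implies $n-k\ge c\ln K$.

Let $\psi$ be Lipschitz with $\nu_{\theta f}(\psi)=0$, and let $\eta>0$. By \eqref{eq:diff}, there is $t>0$ with $\Pres(\theta f+t\psi)\le t\eta/2$. Apply Lemma \ref{lem:moment} to $\theta f+t\psi$. For fixed $k$ and $n$, the probability that \eqref{eq:climb} holds together with $\sum_{i=k}^{n-1}\hat\psi(X_i)\ge\eta(n-k)\tau$ is at most
\[
K^{-\theta+o(1)}e^{-t\eta(n-k)\tau/2}\le K^{-\theta-c'}
\]
for some $c'>0$. The sum over $k$ and $n$ is negligible compared with $\P(T_\eps<\infty)$. The same holds for $-\psi$.

By \eqref{eq:N1}, the empirical measure of $X$ on $[k\tau,n\tau]$ therefore converges to $\nu_{\theta f}$ in conditional probability. Taking $\psi=f-a$ in this statement and using \eqref{eq:climb} gives $(n-k)\tau/L_K\to1$. Hence $T^*-L_K=k\tau+o(\ln K)$, which proves the first claim of (b). Finally, $Y_k\le C_0M_*$, and $\ln\max\{Y,M_*\}$ changes by a bounded amount in each normal step. This proves the second claim.\qed

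\appendix
\section{Appendix}

We collect the fluctuation estimates for one step of the population process and the facts on hyperbolic attractors that were used above.

\subsection{Fluctuations during one step}

The following lemma is a version of the classical law of large numbers and central limit theorem \cite[Ch.\ 11]{EtKu}. The point is that it is uniform in the mutant density, which may tend to zero.

\begin{lemma}\label{lem:step}
Consider a resident or a full step with at most $k_0$ candidates and $\underline n\ge k_0^2$. Let $\mathcal Y$ be the event that $\sup Y\le C_0\max\{Y(0),M_*\}$.
\begin{enumerate}[label=(\alph*)]
\item For a suitable $C_0$ and large $K$, we have $\P(\mathcal Y^c)\le e^{-cM_*}$ and
\[
\P\big(\mathcal Y,\ \sup_{t\le\tau}|e(t)|>s\big)\le Ce^{-cs^2}\qquad\text{for }0\le s\le c\sqrt{\underline n}.
\]
\item There are matrices $S(w)$, independent of $K$, such that $S$, $S^{-1}$ and the first two derivatives of $S$ are bounded for $x\in\bar U$, $y\le 1$, and such that $\P(\Xi\in Q)\to\gamma(Q)$ for every cube $Q$ as $\underline n\to\infty$. The convergence is uniform in all other data.
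\item If a resident step starts without mutants and has one candidate, lying in its first half, then $\P(\Xi\in Q,\,Y(\tau)=M)\ge c_M\gamma(Q)-o(1)$ with $c_M>0$, uniformly as $K\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The mutant population is dominated by a Yule process started from $\max\{Y(0),\lceil M_*\rceil\}+k_0$ individuals. Its value at time $\tau$ is a sum of independent geometric variables, and a Chernoff bound gives the first claim.

Stop the process when $|e|$ exceeds $s$ or when the bound in $\mathcal Y$ fails. Until then, $N_j\le CN_j(0)$ for $j\in J$. The added mutants contribute at most $k_0/\sqrt{\underline n}$ to $e$. Apart from this,
\begin{equation}\label{eq:e}
\dd e_j=\Big[e_jg_j(Z)+\frac{\bar z_j}{z_j}\sqrt{Kz_j}\,\big(g_j(Z)-g_j(\bar z)\big)\Big]\dd t+\dd\mathcal M_j .
\end{equation}
The $\mathcal M_j$ are orthogonal martingales with jumps of size at most $\underline n^{-1/2}$, and their brackets have the densities $(N_j/N_j(0))(b_j+d_j)(Z)\le C$. We have $Z_l-\bar z_l=\sqrt{z_l/K}\,e_l$ for $l\in J$, and $Z_0=O(K^{-3/4})$ in a resident step. So the drift is bounded by $C(1+|e|)$. Gronwall's lemma gives $\sup|e|\le C(1+\sup|\mathcal M|)$, and Bernstein's inequality for martingales with bounded jumps proves (a).

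(b) It suffices to consider sequences with $\underline n\to\infty$ along which $z$ converges. Note that $\bar z_j(t)/z_j=\exp\int_0^tg_j(\bar z)$ extends smoothly to $z_j=0$. By (a), $\sup|e|$ is tight. Taylor's formula in \eqref{eq:e} and the martingale central limit theorem show that $e$ converges in law to the solution of
\[
\dd\hat e_j=\Big[g_j(\bar z)\hat e_j+\frac{\bar z_j}{z_j}\sum_{l\in J}\sqrt{z_jz_l}\,\partial_lg_j(\bar z)\hat e_l\Big]\dd t+\Big(\frac{\bar z_j}{z_j}(b_j+d_j)(\bar z)\Big)^{1/2}\dd\mathcal B_j,\qquad\hat e(0)=0,
\]
with independent Brownian motions $\mathcal B_j$. The $j$-th coordinate of $\Delta(W)^{-1}(W'-\Phi(W))$ equals $(z_j/\bar z_j(\tau))\,e_j(\tau)+o(1)$ in probability.

Let $S$ be the symmetric square root of the covariance matrix of the Gaussian vector $((z_j/\bar z_j(\tau))\,\hat e_j(\tau))_{j\in J}$. The coefficients above are smooth functions of $(\sqrt{z_l})_{l\in J}$ on a compact set, and the noise is uniformly non-degenerate. So $S$ is uniformly positive definite and smooth in these variables. Its derivatives with respect to $w=\ln z$ are therefore bounded.

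(c) Construct the process by thinning independent Poisson measures, one pair for each type, and use an independent uniform variable for the candidate. Replacing $Z$ by $\bar z$ in the intensities changes the stopped resident martingales by $o(1)$ in $L^2$. It changes the path of $Y$ with probability $o(1)$. After this replacement the two are independent. The mutant then follows a linear birth and death process whose rates are bounded above and away from zero, and it has a time of at least $\tau/2$ available. So it is accepted and has exactly $M$ descendants alive at time $\tau$ with a probability that is bounded below.
\end{proof}

\subsection{Pressure on unstable discs}

We use two classical facts. The first is that, for every sufficiently small neighbourhood $V$ of $\A$ and every Lipschitz function $\psi$,
\begin{equation}\label{eq:kifer}
\lim_{t\to\infty}\frac1t\ln\int_V\exp\Big(\int_0^t\psi(\phi_s\xi)\,\dd s\Big)\dd\xi=\Pres(\psi).
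\end{equation}
This is a consequence of the volume lemma of \cite{BR}, see \cite[Section 3]{Kif90}.

The second is the absolute continuity of the weak stable foliation \cite{AS,PuSh}. The local weak stable manifolds foliate a neighbourhood of $\A$. The holonomy along them, between nearby $C^1$ discs that are uniformly transverse to the leaves, has a Jacobian that is bounded above and away from zero. Two points on one local leaf have orbits that approach each other exponentially fast after a bounded time shift. Their integrals $\int_0^t\psi(\phi_s\,\cdot)\,\dd s$ therefore differ by a constant that does not depend on $t$.

\begin{lemma}\label{lem:pressure}
If $U$ and $r_0$ are small enough, then for each $r\le r_0$ the following holds as $t\to\infty$, uniformly over the unstable discs $\mathcal D$ of radius $r$.
\begin{enumerate}[label=(\alph*)]
\item For every Lipschitz function $\psi$,
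\[
I_t(\mathcal D):=\int_{\mathcal D}\exp\Big(\int_0^t\psi(\phi_s\xi)\,\dd s\Big)\dd\!\vol=e^{t(\Pres(\psi)+o(1))}.
\]
\item If $\theta<\infty$, then for every $\eta>0$,
\[
\vol\Big(\xi\in\mathcal D:\ \Big|\frac1t\int_0^tf(\phi_s\xi)\,\dd s-a\Big|<\eta\Big)\ge e^{-t(\theta a+o(1))}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Cover $\bar U$ by finitely many small foliation boxes centred on $\A$. After a time that depends only on $r$, the image of $\mathcal D$ contains a disc that is $C^1$-close to a local unstable manifold in $\A$ of a fixed size. Since $\A$ has a dense forward orbit, the forward images of every such manifold are dense in $\A$. By compactness there is thus $t_0=t_0(r)$ with the following property. For every $\mathcal D$ and every box, some image $\phi_s(\mathcal D)$ with $s\le t_0$ contains a disc that crosses all leaves of this box.

Let $\tilde{\mathcal D}$ be any other unstable disc of radius at most $r_0$. Apply the holonomy in each box to the part of $\tilde{\mathcal D}$ in that box. The bounded time $s$ only costs a constant factor, so
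\[
I_t(\tilde{\mathcal D})\le C_rI_t(\mathcal D).
\]
A small neighbourhood of $\A$ is covered by finitely many families of parallel affine unstable discs of one fixed radius. We use the last inequality for these discs in both roles and apply Fubini's theorem. This bounds $I_t(\mathcal D)$ above and below by constant multiples of integrals as in \eqref{eq:kifer}, which proves (a).

(b) Take any sequence of discs and of times $t\to\infty$, and equip the discs with their normalised volume. By (a), the scaled logarithmic moment generating functions of $\frac1t\int_0^tf(\phi_s\xi)\,\dd s$ converge to $s\mapsto\Pres(sf)$. This function is finite and, by \eqref{eq:diff}, differentiable on $\R$. The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} gives the large deviation lower bound with its Legendre transform as rate function. At the point $a$, the rate is $\theta a-\Pres(\theta f)=\theta a$. Since the sequence was arbitrary, the bound is uniform.
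\end{proof}

\end{document}
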